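\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\W}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ang}[1]{\langle #1\rangle}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Exponentially many fibered faces]{Exponentially many fibered faces
in\\ finite covers of hyperbolic 3-manifolds}
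\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the number of fibered faces of the Thurston norm
ball can grow in the finite covers of any finite-volume hyperbolic
3-manifold: the maximum over covers of degree at most $d$ is
$e^{\Theta(d)}$. In the closed case, the previous lower bound was
$\exp(0.3\log d/\log\log d)$, obtained by Dunfield and Ramakrishnan for
congruence covers of one arithmetic manifold. We also show that their
manifold, and every closed fibered arithmetic manifold of simplest type,
has congruence covers with at least $\exp(d^{1/2-o(1)})$ fibered faces.
Both lower bounds come from a cohomology class on the boundary of a
fibered cone which kills only finitely many closed orbits of the
suspension flow. Near such a class the faces of the norm ball are the
chambers of a hyperplane arrangement, and all of them are fibered.
\end{abstract}

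\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By work of Agol and Wise \cite{Agol08,Agol13,Wise}, every finite-volume
hyperbolic 3-manifold has a finite cover that fibers over the circle. The
fibrations of a manifold $N$ fall into finitely many families, one for each
\emph{fibered face} of its Thurston norm ball. We write $\nu(N)$ for the
number of these faces. With existence settled, one is left with:

\begin{question}\label{q:main}
For a fixed hyperbolic 3-manifold $M$, how large can $\nu(N)$ be when
$N\to M$ is a cover of degree $d$?
\end{question}

Dunfield and Ramakrishnan \cite{DR} found a closed arithmetic manifold with
a tower of congruence covers in which
\[
\nu\ \ge\ \exp\Big(0.3\,\frac{\log d}{\log\log d}\Big),
\]
a rate slower than any power of $d$. They also showed that $\nu$ grows
exponentially in certain cyclic covers of the Whitehead link complement.
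It is now known that $\nu$ is unbounded on the covers of every $M$ (see
Section~\ref{ss:earlier}), but we know of no better rate for any closed
manifold. Our main result gives the correct order of $\log\nu$ for all $M$.

\begin{theorem}\label{t:main}
Let $M$ be a finite-volume hyperbolic 3-manifold, closed or cusped.
\begin{enumerate}
\item There are a finite cover $M_1\to M$ and a surjection
$\pi_1(M_1)\to\Z$ whose $n$-fold cyclic covers $M_n\to M_1$ satisfy
$\nu(M_n)\ge 2^n$ for all $n\ge1$.
\item There is a constant $C$ such that $\nu(N)\le C^d$ for every cover
$N\to M$ of degree $d$.
\end{enumerate}
In particular, the maximum of $\nu$ over covers of degree at most $d$ is
$e^{\Theta(d)}$ as $d\to\infty$.
\end{theorem}

The faces constructed in the closed example of \cite{DR} are all
equivalent under isometries, and that paper asks for towers with many
inequivalent faces. Theorem~\ref{t:main} supplies exponentially many. It
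also gives nearly exponential growth in \emph{cofinal} towers, those whose
fundamental groups have trivial intersection.

\begin{corollary}\label{c:main}
Let $M$ be a finite-volume hyperbolic 3-manifold.
\begin{enumerate}
\item In some tower of finite covers of $M$, the number of isometry
classes of fibered faces grows exponentially in the degree.
\item For any function $\epsilon(d)\to0$, there is a cofinal tower of
covers $N_k\to M$ whose degrees $d_k$ satisfy
$\nu(N_k)\ge e^{\epsilon(d_k)d_k}$.
\end{enumerate}
\end{corollary}

One can also keep to congruence covers, as in \cite{DR}. An arithmetic
manifold is \emph{of simplest type} if it is defined by a quadratic form;
the definitions are recalled in Section~\ref{s:cong}.

\begin{theorem}\label{t:cong}
Let $M$ be a closed arithmetic hyperbolic 3-manifold of simplest type that
fibers over the circle, for instance the manifold of \cite{DR}. Then $M$
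has a cofinal tower of congruence covers $N_k$ whose degrees $d_k$ satisfy
\[
\nu(N_k)\ \ge\ \exp\big(d_k^{\,1/2-o(1)}\big).
\]
\end{theorem}

Both lower bounds rest on one notion. Suppose $N$ fibers, and consider the
suspension flow of its pseudo-Anosov monodromy. We call
$\theta\in H^1(N;\Q)$ \emph{isolating} if $\theta(\gamma)\ge0$ for every
closed orbit $\gamma$, with equality for a finite, nonempty set of closed
orbits. These are the \emph{null orbits} of $\theta$. Our main geometric
lemma is the following.

\begin{lemma}\label{l:key}
Let $N$ be a fibered hyperbolic 3-manifold with an isolating class whose
null orbits span a subspace of dimension $r$ in $H_1(N;\R)$. Then
$\nu(N)\ge2^r$.
\end{lemma}

\subsection{Outline of the construction}
The Alexander polynomial of $N$ is a product over the closed orbits. An
isolating class $\theta$ picks out finitely many factors, and this remains
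true in every finite cover. Together with Agol's theorem, this determines
the Thurston norm near $\theta$. Every choice of signs on the null orbits
that is realized by a cohomology class gives its own fibered face, which
proves Lemma~\ref{l:key}.

To find an isolating class, we look for a class $\psi$ whose average along
closed orbits is largest on only finitely many of them. We take $\psi$
dual to a quasi-Fuchsian surface in a cover where the sheets of the surface
are far apart, except in a region of bounded volume. In the limit this
region lies in a union of tubes with cyclic fundamental group. An orbit
that leaves its tube spends a long time crossing few sheets, and so cannot
maximize the average. In general the covers come from subgroup
separability. In the arithmetic case, an $\ell$-adic argument shows that
certain congruence covers work as well.

It remains to make $r$ large in a further cover. A free quotient of the
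fundamental group makes $r$ linear in the degree. In congruence covers,
pairing with totally geodesic surfaces gives $r\ge d^{1/2-o(1)}$.

\subsection{Earlier work}\label{ss:earlier}
Long and Reid \cite{LR} showed that $\nu$ is unbounded on the covers of any
closed fibered arithmetic manifold. Agol \cite[\S7]{Agol08} gave another
proof, and his fibering criterion yields unboundedness for all hyperbolic
manifolds; see \cite{AFW} and \cite[Thm.~7.2]{FS}. These arguments do not
control the degree of the cover. Upper bounds for the complexity of the norm
ball appear in \cite{CT,LY}, and part (2) of Theorem~\ref{t:main} is an
elementary count in the same spirit.

The work closest to our method is that of Liu \cite{Liu} and Hadari
\cite{Hadari} on homological eigenvalues. They study, in finite covers, the
closed orbits on the boundary of the cone spanned by all closed orbits.
Liu also reads off the corresponding faces of the Alexander polynomial
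from the zeta function, and we borrow that idea. Classes dual to totally
geodesic surfaces go back to Millson \cite{Millson}. Using congruence
conditions to give all intersections the same sign is an idea of Millson
and Raghunathan \cite{MiR}, and counting translates of such cycles to bound
Betti numbers appears in Xue \cite{Xue}. The ping-pong in
Section~\ref{s:lerf} is of a standard kind; compare \cite{Gitik}.

\subsection{What remains open}
We do not determine the best constants in Theorem~\ref{t:main}, nor whether
$\nu$ can grow exponentially in a cofinal tower of regular covers. We also
do not prove that the exponent $1/2$ in Theorem~\ref{t:cong} is optimal. It
is the exponent in the lower bound for Betti numbers given in \cite{DR},
and there is a conditional reason for this agreement. If $H_2(N;\R)$ has a
basis of surfaces with $|\chi|\le m$, then $\nu(N)\le(2m+1)^{b_1(N)}$
\cite{LY}. For congruence covers, $m$ is conjectured to be polynomial in
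$d$ \cite{BSV}. Granting this, a larger exponent in Theorem~\ref{t:cong}
would force Betti numbers of size $d^{1/2+\delta}$ for some $\delta>0$.

\subsection{Paper outline}
Section~\ref{s:background} collects the results we quote, and
Section~\ref{s:key} proves Lemma~\ref{l:key}. Section~\ref{s:criterion}
gives a criterion for a sequence of covers to contain isolating classes,
which we verify for an arbitrary closed fibered manifold in
Section~\ref{s:lerf}. We prove Theorem~\ref{t:main} and
Corollary~\ref{c:main} in Section~\ref{s:main}, and Theorem~\ref{t:cong} in
Section~\ref{s:cong}.

\section{The Thurston norm and the suspension flow}\label{s:background}

Our 3-manifolds are connected and orientable. We identify a cusped
hyperbolic manifold with its compact core.

\subsection{The norm}
Let $N$ be a finite-volume hyperbolic 3-manifold, and let $\norm{\cdot}$ be
the Thurston norm on $H^1(N;\R)$. By a \emph{cone} of $N$ we mean the open
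cone over a top-dimensional face of the unit ball. Put
$H=H_1(N;\Z)/\text{torsion}$. We use the following results.
\begin{enumerate}
\item[(N1)] (Thurston \cite{Thurston}) There are finitely many cones. On
each cone $\cC$ the norm is given by evaluation on a class $E_\cC\in H$.
We have $E_\cC\le\norm{\cdot}$, with equality exactly on the closure of
$\cC$. The integral classes of fibrations are the integral points of
certain cones, the \emph{fibered} cones.
\item[(N2)] (Gabai \cite[Cor.~6.13]{Gabai}, Stallings \cite{Stallings}) If
$p\colon N'\to N$ is a cover of degree $d$, then
$\norm{p^*\phi}=d\norm{\phi}$, and $\phi$ lies in a fibered cone if and
only if $p^*\phi$ does. Hence $\nu(N')\ge\nu(N)$.
\item[(N3)] (McMullen \cite{McMullen}) Suppose $b_1(N)\ge2$. Let
$\Delta_N\in\Z[H]$ be the Alexander polynomial, and let $\norm{\phi}_A$ be
the length of the image under $\phi$ of its Newton polytope. Then
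$\norm{\phi}_A\le\norm{\phi}$, with equality on the closure of each fibered
cone. The Newton polytope is centrally symmetric \cite{Turaev}.
\item[(N4)] (Agol, Wise \cite{Agol08,Agol13,Wise}; see
\cite[Thm.~1.3]{FK}) Some finite cover of $N$ fibers. Moreover, for each
nonzero $\phi\in H^1(N;\Q)$ there is a finite cover in which the pullback
of $\phi$ lies in the closure of a fibered cone.
\end{enumerate}

\subsection{Subgroups}
Let $\Gamma$ be the fundamental group of a closed hyperbolic 3-manifold.
\begin{enumerate}
\item[(G1)] (Agol \cite{Agol13}) Every finitely generated subgroup of
$\Gamma$ is an intersection of subgroups of finite index.
\item[(G2)] (Agol \cite{Agol13}, Haglund--Wise \cite[Thm.~7.3]{HW}) There
is a finite-index subgroup $\Gamma^s\le\Gamma$ such that every quasiconvex
subgroup of $\Gamma^s$ is a retract of a finite-index subgroup of
$\Gamma^s$.
\item[(G3)] (Kahn--Markovic \cite{KM}; see \cite{BW}) Any two distinct
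points of $\partial\Hy$ are separated by the limit circle of a closed
quasi-Fuchsian surface subgroup of $\Gamma$.
\end{enumerate}

\subsection{Closed orbits and the Alexander polynomial}\label{ss:zeta}
Suppose $N$ is the mapping torus of a pseudo-Anosov map $f$, with
suspension flow $\varphi_t$. Let $\omega\in H^1(N;\Z)$ be the class of the
fibration, so that a closed orbit $\gamma$ has period $\omega(\gamma)$.
Closed orbits are taken to be primitive. There are infinitely many, but
only finitely many of each period. Finite covers of $N$ always carry the
lifted flow, and we write $\omega$ for its pullback too.

If $N$ has boundary, we obtain the compact fiber by blowing up each
puncture to its circle of directions. The periodic points on such a circle
are the prongs. The stable prongs have fixed point index $-1$, and the
unstable ones have index $0$. On $\partial N$, we count as closed orbits
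only those through stable prongs.

Attach to each closed orbit $\gamma$ a polynomial $P_\gamma$. If
$\gamma\subset\partial N$, put $P_\gamma(z)=1-z$. Otherwise, suppose that
$\gamma$ has $n\ge2$ stable prongs, which the first return map permutes in
cycles of length $k$, and put
\[
P_\gamma(z)=(1-z^k)^{n/k}/(1-z).
\]
In both cases $P_\gamma(0)=1$. The degree $e_\gamma$ of $P_\gamma$ is $1$
or $n-1$. Thus $e_\gamma\ge1$, and every lift of $\gamma$ to a finite cover
has the same value of $e_\gamma$.

\begin{theorem}[Fried, Milnor, Turaev]\label{t:zeta}
If $b_1(N)\ge2$, then up to a unit of $\Z[H]$,
\[
\Delta_N=\prod_\gamma P_\gamma([\gamma]).
\]
The product runs over all closed orbits, and is taken in the completion of
$\Z[H]$ with respect to $\omega$.
\end{theorem}

Indeed, $\Delta_N$ is the torsion of the maximal free abelian cover
\cite{Turaev}. This torsion equals the Lefschetz zeta function
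\cite{Fried,Jiang}
\[
\exp\sum_{m\ge1}\frac1m\sum_{f^m(x)=x}\operatorname{ind}(f^m,x)\,
[\gamma_{x,m}],
\]
where $\gamma_{x,m}$ is the loop traced by $x$ in time $m$. Collecting the
terms that come from one orbit $\gamma$ gives $P_\gamma([\gamma])$. For
closed $N$, the formula appears in exactly this form in \cite[\S2]{Liu}.

\subsection{Flow lines}
Now let $M=\Gamma\backslash\Hy$ be closed and fibered, and lift the flow to
$\Hy$. The fibration lifts to a height function $\tau\colon\Hy\to\R$ with
$\tau(\varphi_tx)=\tau(x)+t$ and $\tau(gx)=\tau(x)+\omega(g)$. By
cocompactness, $\tau$ is coarsely Lipschitz. Hence the flow lines are
uniform quasigeodesics. We call $c\in\Gamma$ \emph{periodic} if it preserves
a flow line and $\omega(c)>0$, that is, if it represents a positive multiple
of a closed orbit.

\begin{lemma}\label{l:lines}
Let $g\in\Gamma$ be nontrivial.
\begin{enumerate}
\item At most one flow line is preserved by a nontrivial power of $g$, and
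such a line is preserved by $g$.
\item If $g$ preserves no flow line, then for each $R$ there is a bound on
the duration of flow segments with both ends within $R$ of the axis of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose two flow lines are at finite Hausdorff distance. Then their points
of equal height stay a bounded distance apart. This gives two points in the
universal cover of the fiber whose distance in the singular flat metric is
bounded under all positive and negative iterates of a lift of $f$. As $f$
expands one foliation and contracts the other, the two points coincide. So
at most one flow line lies at finite Hausdorff distance from the axis of
$g$, and $g$ preserves it if it exists. This proves (1).

If (2) fails, the Morse lemma gives arbitrarily long flow segments in a
fixed neighborhood of the axis. Move their midpoints into a compact set by
powers of $g$ and take a limit. We get a flow line at finite Hausdorff
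distance from the axis, which is a contradiction.
\end{proof}

\section{The faces around an isolating class}\label{s:key}

In this section we prove Lemma~\ref{l:key}. Let $N$ be fibered, closed or
cusped, and let $\theta$ be isolating with set of null orbits $\cZ$. The
class $\theta$ vanishes on some closed orbits but not on all, so it is not
a multiple of $\omega$. Thus $b_1(N)\ge2$. Let $E$ be the linear functional
that agrees with the Thurston norm on the cone containing $\omega$. For
$\psi\in H^1(N;\R)$, put
\[
\Phi_N(\psi)=E(\theta+\psi)+2\sum_{\gamma\in\cZ}e_\gamma
\max\{0,-\psi(\gamma)\}.
\]

If $p\colon N'\to N$ is a cover of degree $d$, then $p^*\theta$ is
isolating, and its null orbits are the lifts of those of $\theta$. The
lifts of any one orbit have degrees summing to $d$. Together with (N2),
this gives
\[
\Phi_{N'}(p^*\psi)=d\,\Phi_N(\psi).\tag{$*$}
\]

\begin{lemma}\label{l:alex}
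For all $\psi$ near $0$, we have $\norm{\theta+\psi}_A=\Phi_N(\psi)$.
\end{lemma}

\begin{proof}
Normalize $\Delta_N$ to be the product in Theorem~\ref{t:zeta}. Let $\Pi$
be its Newton polytope and $m$ the center of $\Pi$, so that
\[
\norm{\phi}_A=2\big(\phi(m)-\min\nolimits_\Pi\phi\big).
\]
The support of $\Delta_N$ contains $0$, and $\omega$ is positive on the
rest of it. So $\min_\Pi\phi=0$ for $\phi$ near $\omega$, and (N3) shows
that $E(\phi)=2\phi(m)$ for all $\phi$.

Since $\theta$ is nonnegative on closed orbits, it is nonnegative on $\Pi$.
The terms of $\Delta_N$ on which it vanishes sum to
$\prod_{\gamma\in\cZ}P_\gamma([\gamma])$. Hence the face of $\Pi$ where
$\theta=0$ is the Minkowski sum of the segments from $0$ to
$e_\gamma[\gamma]$, for $\gamma\in\cZ$. When $\psi$ is small,
$\theta+\psi$ attains its minimum over $\Pi$ on this face. That minimum is
therefore $\sum_{\gamma\in\cZ}e_\gamma\min\{0,\psi(\gamma)\}$.
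\end{proof}

\begin{lemma}\label{l:thurston}
For all $\psi$ near $0$, we have $\norm{\theta+\psi}=\Phi_N(\psi)$.
\end{lemma}

\begin{proof}
Both sides are continuous and piecewise affine, with finitely many pieces.
So it suffices to fix a rational $\psi$ and prove that
$\norm{\theta+t\psi}=\Phi_N(t\psi)$ for all small $t\ge0$. Rescale $\psi$
so that the segment $\sigma$ from $\theta$ to $\theta+2\psi$ misses $0$ and
the Thurston norm is affine on it. By (N4) there is a finite cover
$p\colon N'\to N$ such that the midpoint of $p^*\sigma$ lies in the closure
of a fibered cone.

On $p^*\sigma$, the function $\norm{\cdot}-\norm{\cdot}_A$ is concave. By
(N3) it is nonnegative and vanishes at the midpoint, so it vanishes
identically. Lemma~\ref{l:alex} for $N'$ now gives
$\norm{p^*(\theta+t\psi)}=\Phi_{N'}(t\,p^*\psi)$ for small $t\ge 0$. Divide
by the degree, using (N2) and $(*)$.
\end{proof}

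\begin{proof}[Proof of Lemma~\ref{l:key}]
The hyperplanes $\{\psi:\psi(\gamma)=0\}$, for $\gamma\in\cZ$, cut
$H^1(N;\R)$ into open chambers. There are at least $2^r$ of them, as all
sign patterns occur on $r$ independent null orbits. For a chamber $\Omega$,
let $\cZ_\Omega$ be the set of null orbits on which its elements are
negative. By Lemma~\ref{l:thurston}, the norm of $\theta+\psi$ for small
$\psi\in\Omega$ is given by the linear functional
\[
E-2\sum_{\gamma\in\cZ_\Omega}e_\gamma[\gamma].
\]
So all these classes lie in a single cone $\cC_\Omega$. If $\psi\in\Omega$,
then $\cZ_\Omega$ is the unique subset $S\subset\cZ$ that minimizes
$\sum_{\gamma\in S}e_\gamma\psi(\gamma)$. Hence different chambers give
different functionals, and so different cones.

It remains to show that $\cC_\Omega$ is fibered. Choose a rational
$\psi\in\Omega$ so small that $\theta+t\psi\in\cC_\Omega$ for $0<t\le2$.
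By (N4), there is a finite cover $p\colon N'\to N$ such that
$p^*(\theta+\psi)$ lies in the closure of a fibered cone $\cC'$. Along the
segment $p^*(\theta+t\psi)$, $0\le t\le2$, the function
$\norm{\cdot}-E_{\cC'}$ is affine and nonnegative, and it vanishes at
$t=1$. So the whole segment lies in the closure of $\cC'$.

Now $p^*\psi$ is nonzero on every null orbit of $p^*\theta$. By the first
paragraph applied to $N'$, the class $p^*(\theta+t\psi)$ lies in some cone
of $N'$ when $t>0$ is small. That cone is open and meets the closure of
$\cC'$, so it equals $\cC'$. By (N2), the cone $\cC_\Omega$ is fibered.
\end{proof}

\section{A criterion for isolation}\label{s:criterion}

Throughout this section, $M=\Gamma\backslash\Hy$ is closed and fibered.

\subsection{Walls}\label{ss:walls}
A \emph{wall} $w$ is the limit circle of a closed quasi-Fuchsian surface
subgroup of $\Gamma$, with one of its two complementary discs designated as
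positive. Its stabilizer acts cocompactly on its convex hull $C(w)$. Hence,
for a fixed wall $w_0$, the number of walls in $\Gamma w_0$ whose hulls meet
a ball is bounded in terms of the radius.

A nontrivial $g\in\Gamma$ \emph{crosses} $w$ if its fixed points lie in
different complementary discs. It does so \emph{positively} if the
attracting point lies in the positive disc, and \emph{negatively}
otherwise. In either case the axis of $g$ meets $C(w)$, so $g$ crosses only
finitely many $\ang g$-orbits of walls in $\Gamma w_0$.

Fix $\delta\ge1$. Choose smooth functions $u_w\colon\Hy\to[0,1]$,
equivariantly in $w\in\Gamma w_0$, with $|du_w|\le2/\delta$. We require that
outside the $\delta$-neighborhood of $C(w)$, the function $u_w$ be $1$ on
the positive side and $0$ on the negative side. One can obtain $u_w$ by
smoothing a truncated multiple of the distance to $C(w)$ on the positive
side.

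If $\W\subset\Gamma w_0$ is invariant under a finite-index subgroup
$\Gamma'$, then
\[
\psi_\W=\sum_{w\in\W}du_w
\]
is a closed 1-form on $\Gamma'\backslash\Hy$. Its norm is bounded in terms
of $w_0$ and $\delta$ alone. For nontrivial $g\in\Gamma'$, the period
$\psi_\W(g)$ is the number of $\ang g$-orbits in $\W$ that $g$ crosses
positively, minus the number it crosses negatively. Indeed, in the integral
from $x$ to $gx$, the sum over an infinite orbit telescopes and a finite
orbit contributes $0$. So the class of $\psi_\W$ is integral and does not
depend on $\delta$.

\begin{proposition}\label{p:criterion}
Let $c\in\Gamma$ be periodic and let $w_0$ be a wall. Let $\Gamma_n$ be
finite-index subgroups of $\Gamma$ containing $c$, and put
$\W_n=\Gamma_nw_0$ and $\psi_n=\psi_{\W_n}$. Suppose that:
\begin{enumerate}
\item[(a)] $\psi_n(c)\ge1$ for all large $n$.
\item[(b)] $\Gamma_n\le U_n\ang c$, where $U_1\ge U_2\ge\cdots$ are normal
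subgroups of $\Gamma$ with trivial intersection.
\item[(c)] For any three distinct walls $w_1,w_2,w_3\in\Gamma w_0$, the
number of cosets $\Gamma_ng$ with $gw_1,gw_2,gw_3\in\W_n$ is bounded
independently of $n$.
\end{enumerate}
Then $N_n=\Gamma_n\backslash\Hy$ has an isolating class for some $n$.
\end{proposition}

\begin{proof}
Bounds written $O(1)$ are independent of $n$. Let $F=\varphi_1$ be the
time-one map on $\Hy$, and put $D=\max_xd(x,Fx)$ and $\rho_0=1/\omega(c)$.
Choose $\delta$ with $4D/\delta\le\rho_0/2$. Define
\[
a_n(x)=\int_x^{Fx}\psi_n .
\]
This function descends to $N_n$, and $a_n=O(1)$. If $x$ lies on a closed
orbit $\gamma$ of $N_n$, then $\psi_n(\gamma)$ is the sum of $a_n(F^jx)$
over $0\le j<\omega(\gamma)$. Call $x$ \emph{crowded} if at least three
walls of $\W_n$ have hulls within $\delta+D$ of $x$. By the choice of
$\delta$,
\[
a_n(x)\le\rho_0/2\quad\text{when $x$ is not crowded.}
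\]

\emph{Locating the crowded points.} Fix $o\in\Hy$. A crowded point lies
within $\operatorname{diam}M$ of some $go$. Then $g$ carries into $\W_n$
one of the finitely many triples of walls whose hulls come within
$\delta+D+\operatorname{diam}M$ of $o$. By (c), the crowded points of $N_n$
therefore lie within $\operatorname{diam}M$ of $O(1)$ points of the form
$\Gamma_ngo$.

Pass to a subsequence along which the number of these points is constant,
and each distance between two of them either stays bounded or tends to
infinity. Keep one point from each bounded cluster. We obtain points
$y_i=\Gamma_ng_io$ for $1\le i\le s$, depending on $n$, whose mutual
distances tend to infinity. There is a constant $R_0$ such that every
crowded point lies within $R_0$ of some $y_i$.

Along a further subsequence, each $g_i^{-1}\Gamma_ng_i$ converges, as a
subset of $\Gamma$, to a subgroup $A_i$. By (b), commutators of elements of
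$A_i$ lie in every $U_n$. So $A_i$ is abelian, hence trivial or infinite
cyclic. For large $n$, the group $A_i'=g_iA_ig_i^{-1}$ lies in $\Gamma_n$.

Choose $R_n\to\infty$ so slowly that the closed balls $B_i$ of radius $R_n$
about the $y_i$ are disjoint, and every element of $\Gamma_n$ that moves
$g_io$ by at most $2R_n+1$ lies in $A_i'$. A loop in $B_i$ based at $y_i$
is a product of loops of length at most $2R_n+1$, so it represents an
element of $A'_i$. Let $B_i^-$ be the concentric ball of radius $R_n-D$.

\emph{The candidate class.} Let $\cZ_n$ consist of the closed orbit of
$N_n$ determined by $c$, together with the images of any flow lines
preserved by a nontrivial $A_i'$. By Lemma~\ref{l:lines}(1), this set is
finite. Put
\[
\rho=\max_{\gamma\in\cZ_n}\frac{\psi_n(\gamma)}{\omega(\gamma)},
\qquad \theta=\rho\,\omega-[\psi_n].
\]
Then $\rho\ge\rho_0$ by (a), and $\rho=O(1)$. The class $\theta$ is
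rational, is nonnegative on $\cZ_n$, and vanishes on some member of
$\cZ_n$. We show that for large $n$ it is positive on all other closed
orbits.

\begin{claim}
There is a constant $C_0$, independent of $n$, with the following property.
If $x,Fx,\dots,F^Tx$ all project into $B_i^-$, and $x$ and $F^Tx$ are
crowded, then
\[
\sum_{j=0}^{T}\big(a_n(F^jx)-\rho\big)\le C_0 .
\]
\end{claim}

To see this, choose $x$ within $R_0$ of $g_io$. The broken geodesic through
the points $F^jx$ projects into $B_i$. So $F^Tx$ lies within $R_0$ of
$hg_io$ for some $h\in A'_i$, and
\[
\sum_{j=0}^Ta_n(F^jx)=\psi_n(h)+O(1),\qquad T=\omega(h)+O(1).
\]
If $A_i$ is trivial, then $T=O(1)$. If $A_i$ is nontrivial and preserves no
flow line, then again $T=O(1)$, by Lemma~\ref{l:lines}(2) applied to the
fixed group $A_i$. In the remaining case, $h$ is an integer multiple of an
orbit in $\cZ_n$. Then $\psi_n(h)=\rho'\omega(h)$, where $\rho'\le\rho$ and
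$\rho'=O(1)$. The sum in the claim is thus $(\rho'-\rho)T+O(1)$. The claim
follows in all three cases.

\emph{Other orbits.} Let $\gamma\notin\cZ_n$ be a closed orbit. Let $x_j$,
for $j\in\Z/\omega(\gamma)\Z$, be the iterates under $F$ of a point of
$\gamma$. Then
\[
-\theta(\gamma)=\sum_j\big(a_n(x_j)-\rho\big),
\]
and each uncrowded point contributes at most $-\rho_0/2$. We are done if no
$x_j$ is crowded.

The $x_j$ cannot all lie in one $B_i^-$. If they did, a nontrivial element
of $A_i'$ would preserve a lift of $\gamma$, and Lemma~\ref{l:lines}(1)
would put $\gamma$ in $\cZ_n$. Consider the maximal runs of consecutive
points that stay in one $B_i^-$ and include a crowded point. These runs are
disjoint and contain all the crowded points. In each run, the stretch from
the first crowded point to the last contributes at most $C_0$. It is
followed within the run by at least $(R_n-R_0)/D-2$ uncrowded points, since
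the sequence must leave $B_i^-$ in steps of length at most $D$. As
$R_n\to\infty$, every run has a negative total once $n$ is large. Hence
$\theta(\gamma)>0$, and $\theta$ is isolating.
\end{proof}

\section{Isolating classes from subgroup separability}\label{s:lerf}

\begin{theorem}\label{t:isolating}
Every closed fibered hyperbolic 3-manifold $M=\Gamma\backslash\Hy$ has a
finite cover with an isolating class.
\end{theorem}

\begin{proof}
We construct subgroups to which Proposition~\ref{p:criterion} applies. Take
a periodic element $c$. By (G3), it positively crosses some wall $w_0$. Let
$\Lambda$, $C$ and $K$ be the circle, hull and stabilizer of $w_0$.

After replacing $c$ by a large power, there are disjoint closed half-spaces
$Q^-$ and $Q^+$, bounded by planes orthogonal to the axis of $c$, such that
$c(\partial Q^-)=\partial Q^+$ and the closure of $Q=Q^-\cup Q^+$ in
$\Hy\cup\partial\Hy$ misses $C\cup\Lambda$. Note that
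$c^j(\Hy\setminus Q)\subset Q$ for all $j\ne0$.

The group $K$ acts properly discontinuously on
$(\Hy\cup\partial\Hy)\setminus\Lambda$. So for each $n$, only finitely many
$k\in K$ have $d(Q,kQ)\le n$. Choose nested finite-index normal subgroups
$U_n$ of $\Gamma$, with trivial intersection, such that $d(Q,kQ)>n$ for
every nontrivial $k$ in $K_n=K\cap U_n$. Let $H_n$ be the group generated
by $K_n$ and $c$.

An element of $H_n$ outside $K_n\ang cK_n$ can be written as
\[
h=k_0c^{j_1}k_1\cdots c^{j_m}k_m,
\]
where $m\ge2$, all $j_i\ne0$, and $k_1,\dots,k_{m-1}\ne1$. By ping-pong,
both $c^{-j_1}k_0^{-1}C$ and $c^{j_2}k_2\cdots c^{j_m}k_mC$ lie in $Q$.
Hence $d(C,hC)\ge d(Q,k_1Q)>n$.

Since $K_n$ acts cocompactly on $C$, the set of $g\in\Gamma$ with
$d(C,gC)\le n$ is a finite union of double cosets $K_ngK_n$. By (G1), there
is a finite-index subgroup $\Gamma_n$ with
$H_n\le\Gamma_n\le U_n\ang c$ which misses each of these double cosets that
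is not contained in $H_n$. Then (b) holds, and
\[
g\in\Gamma_n\ \text{ and }\ d(C,gC)\le n\quad\Longrightarrow\quad
g\in K_n\ang cK_n.\tag{$\dagger$}
\]

For (a), suppose $c$ crosses $w\in\W_n$, and that $n$ exceeds the
translation length of $c$. After translating $w$ by a power of $c$, we have
$d(C,C(w))\le n$. By $(\dagger)$, we get $w=kc^jw_0$ with $k\in K_n$. If
$k\ne1$ and $j\ne0$, then the circle of $w$ lies in the disc at infinity of
$kQ^+$ or of $kQ^-$. These discs miss the fixed points of $c$, so $c$ would
not cross $w$. Thus $w\in\ang cw_0$, and $\psi_n(c)=1$.

For (c), two distinct walls $w_1,w_2$ already suffice. Suppose
$n\ge d(C(w_1),C(w_2))$ and $gw_1,gw_2\in\W_n$. By $(\dagger)$, we can
change $g$ within $\Gamma_ng$ so that $(gw_1,gw_2)=(w_0,c^jw_0)$ for some
$j\ne0$. Since $d(C,c^jC)=d(C(w_1),C(w_2))$, there are boundedly many
possibilities for $j$. The circles $\Lambda$ and $c^j\Lambda$ are disjoint,
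so no nontrivial element of $\Gamma$ preserves both. Hence $j$ determines
$g$. This proves (c).
\end{proof}

\section{Proof of the main result}\label{s:main}

\subsection{The lower bound for closed manifolds}\label{ss:closed}
Let $M$ be closed. By (N4) and Theorem~\ref{t:isolating}, it has a finite
fibered cover $N$ with an isolating class. Let $\gamma\in\pi_1(N)$
represent a null orbit, and choose $g\in\pi_1(N)$ not commuting with
$\gamma$. For large $m$, the elements $a=\gamma^m$ and $b=g^m$ freely
generate a Schottky group, which is quasiconvex. We can choose $m$ so that
this group lies in the subgroup provided by (G2). We get a finite cover
$M_1\to N$ and a retraction of $\pi_1(M_1)$ onto $\ang{a,b}$.

Compose this retraction with the map to $\Z$ given by $a\mapsto0$ and
$b\mapsto1$, and let $M_n$ be the resulting $n$-fold cyclic cover. Then
$\pi_1(M_n)$ retracts onto the free group with basis
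\[
b^n,\quad a,\quad bab^{-1},\quad\dots,\quad b^{n-1}ab^{1-n}.
\]
So the last $n$ of these elements are independent in $H_1(M_n;\R)$. They
are multiples of null orbits of the pulled-back isolating class. By
Lemma~\ref{l:key}, we have $\nu(M_n)\ge2^n$.

\subsection{The lower bound for cusped manifolds}
Let $M$ be cusped. By (N4), we may assume that it fibers, with fiber
$\Sigma$. Choose a finite-index characteristic subgroup of $\pi_1(\Sigma)$
that contains neither a generator of a peripheral subgroup nor its square.
The monodromy lifts to the corresponding cover of $\Sigma$, where every
puncture has at least three prongs. So the lift extends to a pseudo-Anosov
map of the closed surface. Thus a finite cover of $M$ is obtained from a
closed fibered hyperbolic manifold $\bar M$ by blowing up finitely many
closed orbits.

Let $\bar M_n$ be the covers of $\bar M$ from Section~\ref{ss:closed}, and
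let $M_n$ be their blow-ups along the lifted orbits. The blow-down
$M_n\to\bar M_n$ is surjective on fundamental groups. It sends each closed
orbit to a positive multiple of a closed orbit, and the induced map on sets
of closed orbits is finite-to-one and onto. So the isolating class of
$\bar M_n$ pulls back to an isolating class of $M_n$, whose null orbits
still span at least $n$ dimensions. Lemma~\ref{l:key} completes the proof
of Theorem~\ref{t:main}(1).

\subsection{The upper bound}
Fix a triangulation of $M$ with $m$ edges, each lying in at most $v$
triangles. Lift it to a cover $N$ of degree $d$. An integral 1-cocycle $z$
on $N$ defines a map $N\to\R/\Z$ that is affine on simplices and sends the
vertices to $0$. The preimage of $1/2$ is a surface dual to $[z]$. It meets
each edge $e$ in $|z(e)|$ points, so its induced cell structure has at most
$v\sum_e|z(e)|$ edges. Hence
\[
\norm{[z]}\le v\sum_e|z(e)|,
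\]
and this extends to real cocycles by homogeneity and continuity.

Let $\cC$ be a cone of $N$. By (N1) and the Hahn--Banach theorem, there is
a real 1-chain $y$, with coefficients at most $v$ in absolute value, on
which every cocycle $z$ takes the value $E_\cC([z])$. Let $y_0$ be an
integral cycle representing $E_\cC$. Every cocycle vanishes on $y-y_0$, so
$y=y_0+\partial x$ for a real 2-chain $x$. Round the coefficients of $x$ to
the nearest integers to get $x'$. Then $y_0+\partial x'$ is an integral
cycle representing $E_\cC$, and its coefficients differ from those of $y$
by at most $v/2$.

The class $E_\cC$ determines $\cC$. So $N$ has at most $(4v+1)^{md}$ cones,
fibered or not. This proves Theorem~\ref{t:main}(2).\qed

\begin{proof}[Proof of Corollary~\ref{c:main}]
The manifolds $M_n$, with $n$ a power of $2$, form a tower. The volumes of
hyperbolic 3-orbifolds are bounded below, so $M_n$ has $O(n)$ isometries.
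This proves (1).

For (2), choose nested finite-index subgroups $V_k\le\pi_1(M_1)$ with
trivial intersection, and let $m_k=[\pi_1(M):V_k]$. Choose increasing
powers $n_k$ of $2$ such that $\epsilon(d)\le(\log2)/m_k$ for all
$d\ge n_k$. Let $N_k$ correspond to $V_k\cap\pi_1(M_{n_k})$. Its degree
satisfies $n_k\le d_k\le m_kn_k$, and (N2) gives
$\nu(N_k)\ge2^{n_k}\ge e^{\epsilon(d_k)d_k}$.
\end{proof}

\section{Congruence covers}\label{s:cong}

\subsection{The arithmetic setting}
Let $k\subset\R$ be a totally real number field with ring of integers
$\cO$. Let $\ang{\cdot,\cdot}$ be an $\cO$-valued symmetric bilinear form
on $\cO^4$, of signature $(3,1)$ over $\R$ and definite at the other real
places. Write $G$ for its special orthogonal group. The manifold $M$ is
\emph{of simplest type} if, for some such form,
$\pi_1(M)\le\SO^+(3,1)$ is commensurable with $G(\cO)$. As $M$ is closed,
the form is anisotropic over $k$.

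For $\Gamma\le G(\cO)$ and a nonzero ideal $\fa$, let $\Gamma(\fa)$ be the
kernel of reduction modulo $\fa$. A \emph{congruence cover} of $M$ is one
whose fundamental group contains $\pi_1(M)\cap G(\cO)(\fa)$ for some $\fa$.
If $M$ is a congruence manifold in the usual quaternionic sense, then so
are these covers, because $G(\cO)(\fa)$ contains the image of a principal
congruence subgroup of the spin group.

The manifold of \cite{DR} is a congruence manifold, and it fibers by
\cite[Thm.~4.1]{DR}. Its quaternion algebra over $\Q(\sqrt{-3})$ is
ramified at the two primes above $7$. This algebra is obtained by extending
scalars from the rational quaternion algebra ramified at $3$ and $7$. So
the manifold is of simplest type \cite[\S\S9.5, 10.2]{MR}.

From now on $\Gamma$ denotes a congruence subgroup of $\pi_1(M)$ contained
in $G(\cO)$. A vector $v\in\cO^4$ with $\ang{v,v}>0$ defines a wall. Its
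hull is the plane $v^\perp$, its stabilizer is a cocompact Fuchsian group,
and its positive side is where $\ang{v,\cdot}>0$. Distinct vectors in
$\Gamma v$ give distinct walls, and we identify the two. The vectors whose
walls a given element crosses positively are the points of $\cO^4$ in a
nonempty open cone of $\R^4$.

\begin{lemma}\label{l:sign}
Suppose $c\in\Gamma$ crosses $v$ positively. Then there is a nonzero ideal
$\fb$ such that $c$ crosses no wall of $\Gamma(\fb)v$ negatively.
\end{lemma}

\begin{proof}
The eigenvalue $\lambda>1$ of $c$ is an algebraic unit. Let $\xi$ be a
corresponding eigenvector, representing the attracting fixed point, with
entries in the ring of integers of $k(\lambda)\subset\R$. Let
$w_1,\dots,w_m$ represent the $\ang{c^2}$-orbits of walls in $\Gamma v$
that $c$ crosses negatively. Each $\alpha_i=\ang{w_i,\xi}\ang{v,\xi}$ is
negative, so it is not a square in $k(\lambda)$. By the Chebotarev density
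theorem, it is a nonsquare modulo some prime $\mathfrak q_i$ of
$k(\lambda)$.

Put $\fb=\cO\cap\prod\mathfrak q_i$. If $c^{2j}w_i\equiv v$ modulo $\fb$,
then pairing with $\xi$ gives
$\alpha_i\equiv\lambda^{2j}\ang{v,\xi}^2$ modulo $\mathfrak q_i$. This
contradicts the choice of $\mathfrak q_i$.
\end{proof}

\begin{proposition}\label{p:congisol}
Some congruence cover of $M$ has an isolating class.
\end{proposition}

\begin{proof}
Choose a prime $\fl$ of $k$ with completion $\Q_\ell$, where $\ell$ is odd.
Write $|\cdot|$ for the $\ell$-adic absolute value. Take a periodic element
$c\in\Gamma(\fl)$, and let $L$ be its $\ell$-adic logarithm. Then $L$ is
skew for the form, and $c^s=\exp(sL)$ is defined for all $s\in\Z_\ell$.

The matrix $c$ is diagonalizable, with eigenvalues $\lambda^{\pm1}$ and
$\mu^{\pm1}$, where $\lambda>1$ and $\mu$ lies on the unit circle. No ratio
of two of $\lambda,\lambda^{-1},\mu$ is a root of unity. So $L$ is
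diagonalizable with at least three distinct eigenvalues. It follows that
neither of the polynomial maps
\[
v\mapsto\ang{v,L^2v},\qquad v\mapsto v\wedge Lv\wedge L^2v
\]
vanishes identically. The points of $\Z^4$ in a nonempty open cone of
$\R^4$ are Zariski dense. Hence we can choose $v$ so that $c$ crosses it
positively and both maps are nonzero at $v$.

The function $\beta(s)=\ang{v,c^sv}$ is analytic and even. We have
\begin{align*}
\beta(s)-\beta(s')&=(s^2-s'^2)\big(\tfrac12\ang{v,L^2v}+\cdots\big),\\
v\wedge c^sv\wedge c^{s'}v&=ss'(s'-s)
\big(\tfrac12\,v\wedge Lv\wedge L^2v+\cdots\big),
\end{align*}
where the omitted terms are analytic and vanish at $s=s'=0$. Replace
$\Gamma$ by the subgroup $\Gamma(\fb)$ of Lemma~\ref{l:sign}. Replace $c$
by a power that lies in this subgroup and whose exponent is divisible by a
high power of $\ell$. Then there is a constant $\kappa>0$ such that, for
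all $s,s'\in\Z_\ell$:
\begin{enumerate}
\item[(i)] $|\beta(s)-\beta(s')|=\kappa\,|s^2-s'^2|$;
\item[(ii)] $v$, $c^sv$ and $c^{s'}v$ are linearly independent whenever
$0$, $s$ and $s'$ are distinct.
\end{enumerate}

We apply Proposition~\ref{p:criterion} with $w_0=v$, $U_n=\Gamma(\fl^n)$
and $\Gamma_n=U_n\ang c$. Condition (b) is clear, and (a) holds by
Lemma~\ref{l:sign}. For (c), fix distinct $w_1,w_2,w_3\in\Gamma v$. Any
coset $\Gamma_ng$ counted in (c) has a representative $g$ with
\[
gw_1=v,\qquad gw_2\equiv c^{s_2}v,\qquad gw_3\equiv c^{s_3}v
\pmod{\fl^n}
\]
for some integers $s_2,s_3$. There are two cases.

First suppose the $w_i$ are linearly dependent. If such $g$ existed for
arbitrarily large $n$, compactness would give $g\in G(\Z_\ell)$ and
$s_2,s_3\in\Z_\ell$ for which the congruences are equalities. As the $w_i$
are distinct, so are $0,s_2,s_3$, contradicting (ii). So there are no such
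cosets for large $n$.

Now suppose the $w_i$ are independent. For $i=2,3$ we have
$\beta(s_i)\equiv\ang{w_1,w_i}$ modulo $\fl^n$. Moreover
$\ang{w_1,w_i}\ne\beta(0)$, since otherwise $w_1-w_i$ would be isotropic.
For large $n$, (i) then shows that $|s_i|$ is a nonzero constant, and that
$s_i^2$ is determined modulo $\ell^{n-O(1)}$. Hence $s_i$ is determined up
to sign modulo $\ell^{n-O(1)}$. So the triple $(gw_1,gw_2,gw_3)$ takes
$O(1)$ values modulo $\fl^n$.

Define $w_4\in k^4$ by $\ang{w_4,x}=\det(w_1,w_2,w_3,x)$. By anisotropy,
$w_1,\dots,w_4$ is a basis. Since $g$ preserves the form and has
determinant $1$, the vector $gw_4$ is obtained from $gw_1,gw_2,gw_3$ by the
same formula. Thus the triple modulo $\fl^n$ determines $g$ modulo
$\fl^{n-O(1)}$. This leaves $O(1)$ possibilities for $g$ modulo $\fl^n$,
which proves (c).
\end{proof}

\begin{proposition}\label{p:rank}
Suppose the congruence cover $\Gamma\backslash\Hy$ of $M$ has an isolating
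class, and let $0<\epsilon<1/2$. Then there is a further congruence cover
$N$ whose degree $d$ over $M$ satisfies
$\nu(N)\ge\exp(d^{1/2-\epsilon})$.
\end{proposition}

\begin{proof}
Let $c\in\Gamma$ represent a positive multiple of a null orbit, and choose
$v$ so that $c$ crosses it positively. By Lemma~\ref{l:sign}, after
shrinking $\Gamma$ and replacing $c$ by a power, we may assume that $c$
crosses no wall of $\Gamma v$ negatively. Let $t\ge1$ be the number of
$\ang c$-orbits in $\Gamma v$ that it crosses.

\emph{The rank of the null orbits.} For an ideal $\fa$, put
$N=\Gamma(\fa)\backslash\Hy$. Let $J$ be the order of $c$ modulo $\fa$, and
let $Y$ be the image of $\Gamma v$ in $(\cO/\fa)^4$. For $y\in Y$, the
walls of $\Gamma v$ that reduce to $y$ form a $\Gamma(\fa)$-invariant set.
By Section~\ref{ss:walls}, they define a class $\psi_y\in H^1(N;\Z)$.

The element $c^J$ crosses exactly $tJ$ of the $\ang{c^J}$-orbits in
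$\Gamma v$, all positively. So the vector $(\psi_y(c^J))_{y\in Y}$ is
nonzero and has at most $tJ$ nonzero entries. For $g\in\Gamma$, the element
$gc^Jg^{-1}$ is a multiple of a null orbit of $N$, and
$\psi_{gy}(gc^Jg^{-1})=\psi_y(c^J)$. Since $\Gamma$ is transitive on $Y$,
the supports of the vectors attached to these conjugates cover $Y$. Choose
such vectors one at a time, each nonzero at a point outside the earlier
supports. We get at least $|Y|/(tJ)$ independent vectors. By
Lemma~\ref{l:key},
\[
\log_2\nu(N)\ge|Y|/(tJ).\tag{$\ddagger$}
\]

\emph{The choice of level.} Let $k'$ be a finite Galois extension of $\Q$
containing $k$ and the eigenvalues of $c$. Choose $m$ with
\[
[k':\Q]\cdot|(\Z/m)^\times|<\epsilon m,
\]
for example the product of all primes up to a large bound. Fix a large
$p_0$. For $X>p_0$, consider the primes $p\in(p_0,X]$ that split completely
in $k'(e^{2\pi i/m})$. Let $A$ be their product. Let $\fa$ be the product
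of one prime of $k$ above each of them, so that $\cO/\fa=\prod_p\F_p$. By
the Chebotarev density theorem,
\[
\log A\ge(1-o(1))\,\frac{X}{[k':\Q]\cdot|(\Z/m)^\times|}
\qquad\text{as }X\to\infty.
\]

As $p_0$ is large, the reduction of $c$ to each $\F_p$ is diagonalizable.
Its order thus divides $p-1$, which has the form $mj$ with $j\le X/m$. So
$J$ divides $m\cdot\operatorname{lcm}(1,\dots,\lfloor X/m\rfloor)$, and the
prime number theorem gives $\log J\le(1+o(1))X/m$. Therefore
$J\le A^\epsilon$ for large $X$.

Again as $p_0$ is large, strong approximation for the spin group
\cite[Thm.~7.12]{PR} shows that the image of $\Gamma$ in
$\prod_pG(\F_p)$ contains the product of the spinor kernels. Each spinor
kernel has index $2$ in $G(\F_p)$. By Witt's theorem, $G(\F_p)$ is
transitive on the vectors $x$ with $\ang{x,x}=\ang{v,v}$, and there are at
least $p^3-p$ of these. Hence
\[
|Y|\ge\prod_p\frac{p^3-p}{2}\ge A^{3-\epsilon}.
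\]
Finally $|G(\F_p)|\le p^6$, so $d=O(A^6)$. By $(\ddagger)$, we have
$\log_2\nu(N)\ge A^{3-2\epsilon}/t$, which is at least a constant times
$d^{1/2-\epsilon/3}$. Both $A$ and $d$ tend to infinity with $X$, so the
proposition follows on taking $X$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cong}]
Let $N_0$ be the cover given by Proposition~\ref{p:congisol}. Isolating
classes pull back to isolating classes. Given $N_{j-1}$, apply
Proposition~\ref{p:rank} to the group $\pi_1(N_{j-1})(j!)$ with
$\epsilon=1/(j+2)$, and call the resulting cover $N_j$. The levels $j!$
make the tower cofinal, and
$\nu(N_j)\ge\exp\big(d_j^{\,1/2-1/(j+2)}\big)$.
\end{proof}

\end{document}
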